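\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\bP}{\overline{P}}
\newcommand{\bE}{\overline{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Periodic groups with an almost regular 2-subgroup}
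\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a periodic group containing a finite $2$-subgroup $A$ whose centralizer is finite. Then $G$ is locally finite if $|A|=2$, by a theorem of Shunkov, or if $G$ is residually finite, by a theorem of Shalev. We show that $G$ need not be locally finite in general: there is an infinite, finitely generated, simple periodic group in which a quaternion subgroup of order $8$ has centralizer of order $2$.

The example comes from a theorem that produces periodic groups with a prescribed involution centralizer, for instance $\SL_2(F)$ with $F$ an infinite locally finite field of odd characteristic. The proof uses a graph on conjugacy classes of elements of prime order to compute centralizers in Dehn fillings of hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a \emph{periodic} group, so that every element of $G$ has finite order. A finite subgroup $A$ of $G$ is called \emph{almost regular} if its centralizer $C_G(A)$ is finite. In 1972 Shunkov proved that a periodic group with an almost regular subgroup of order $2$ is locally finite \cite{shunkov}.

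The analogous statement fails for a cyclic group whose order is not a power of $2$ (see \cite[\S5]{shumyatsky} for a survey), and the problem that remains is whether Shunkov's theorem holds for $2$-groups: \emph{is a periodic group with an almost regular $2$-subgroup locally finite?} Shalev proved that the answer is yes for residually finite groups \cite{shalev}. Cases in which the $2$-group has order $4$ were put to the Kourovka Notebook \cite[Problems~10.77 and~12.100]{kourovka}. Certain other theorems about involutions, namely the $Z^*$-theorem and the Baer--Suzuki theorem, are known to fail for periodic groups \cite{sd, mos}. To our knowledge, however, no counterexample to the problem above has been found for any $2$-group.

We show that the problem has a negative answer.

\begin{theorem}\label{t: main}
Let $F$ be an infinite locally finite field of odd characteristic. There is an infinite simple periodic group $G$, generated by three involutions, for which all of the following hold.
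\begin{itemize}
\item[{\rm (i)}] $G$ has a quaternion subgroup $Q$ of order $8$ with $|C_G(Q)|=2$;
\item[{\rm (ii)}] the centralizer of every involution of $G$ is isomorphic to $\SL_2(F)$;
\item[{\rm (iii)}] the centralizer of every non-identity element of $G$ is locally finite.
\end{itemize}
\end{theorem}

In particular, residual finiteness cannot be removed from the hypotheses of Shalev's theorem. For a suitable field, $Q$ is a Sylow $2$-subgroup of $G$ (Remark~\ref{r: sylow}). One can also replace $Q$ by any finite $2$-group with a section isomorphic to $Q_8$, at the cost of simplicity (Proposition~\ref{p: section}). We obtain no information about other $2$-groups; in particular, cyclic groups and groups of order $4$ are not covered.

Item (i) is a consequence of item (ii), and so our real task is to build a periodic group with a given involution centralizer. We can do this for a large class of centralizers. Let $L$ be a group and let $\la t\ra$ be infinite cyclic. For $w\in L*\la t\ra$ and $c\in L$, write $w(c)$ for the element of $L$ obtained by substituting $c$ for $t$. We say that $L$ is \emph{mixed identity free} if, for each finite set $W$ of non-identity elements of $L*\la t\ra$, some $c\in L$ satisfies $w(c)\neq 1$ for all $w\in W$ (see \cite[\S5]{ho}). Such a group is infinite.

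\begin{theorem}\label{t: centralizer}
Let $C$ be a countable locally finite group with exactly one involution $z$, and suppose that $C/\la z\ra$ is mixed identity free. Then $C$ is a subgroup of a periodic group $G$, generated by three involutions, for which all of the following hold.
\begin{itemize}
\item[{\rm (i)}] Every involution of $G$ is conjugate to $z$, and $C_G(z)=C$;
\item[{\rm (ii)}] the centralizer of a non-identity element of $G$ is either conjugate to a subgroup of $C$, or is locally cyclic;
\item[{\rm (iii)}] if every non-trivial normal subgroup of $C$ contains $z$, then $G$ is simple.
\end{itemize}
\end{theorem}

As in the work of Ol'shanskii \cite{olshanskii}, the group $G$ is a direct limit of hyperbolic groups, in which the elements are given finite order one at a time. Shunkov's theorem shows that involution centralizers cannot stay fixed during such a process. We determine exactly how they change: giving a large odd order to a product of two involutions adds one free generator to $C_G(z)/\la z\ra$. A further quotient then identifies the new generators with elements of $C$.

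\subsection*{Structure of the paper}

The background on hyperbolic groups is collected in \S\ref{s: fillings}, where we also attach a graph to each element of prime order in a Dehn filling and prove that it is a tree. In \S\ref{s: admissible} we introduce the class of hyperbolic groups in which the construction takes place, and use the tree to show that this class is closed under two kinds of filling. Theorem~\ref{t: centralizer} is proved in \S\ref{s: proof centralizer}, and Theorem~\ref{t: main} is deduced from it in \S\ref{s: proof main}. Larger $2$-groups are treated in \S\ref{s: other}.

\section{Dehn fillings and centralizers}\label{s: fillings}

\subsection{Hyperbolic groups}

A subgroup $P$ of a group $\Gamma$ is \emph{malnormal} (respectively \emph{almost malnormal}) if $P\cap gPg^{-1}$ is trivial (respectively finite) for all $g\in\Gamma\setminus P$. We use the following facts about a hyperbolic group $\Gamma$.
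\begin{enumerate}
\item[(H1)] Centralizers of elements are quasiconvex, and there are finitely many conjugacy classes of finite subgroups \cite[III.$\Gamma$.3]{bh}.
\item[(H2)] An element $w$ of infinite order lies in a unique maximal virtually cyclic subgroup $E(w)$. This subgroup contains the normalizer of every non-trivial subgroup of $\la w\ra$, and it is quasiconvex and almost malnormal \cite{olshanskii, dgo}.
\item[(H3)] A quasiconvex subgroup of infinite index has infinitely many double cosets \cite{arzhantseva}.
\end{enumerate}

Let $N\trianglelefteq P\leq\Gamma$ and let $K$ be the normal closure of $N$ in $\Gamma$. The quotient $\bG=\Gamma/K$ is called a \emph{Dehn filling}, and we use bars for images in $\bG$. We call $(\Gamma,P,N)$ a \emph{Cohen--Lyndon triple} if $K\cap P=N$ and $K$ is the free product of the groups $sNs^{-1}$, as $s$ runs over some left transversal of $PK$ in $\Gamma$. A statement holds for \emph{sufficiently deep} $N$ if there is a finite set $\Phi\subseteq P\setminus\{1\}$ such that it holds whenever $N\cap\Phi=\emptyset$.

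\begin{thm}\label{t: filling}
Let $P$ and $R$ be almost malnormal quasiconvex subgroups of a hyperbolic group $\Gamma$, such that $P$ is infinite and every conjugate of $P$ meets $R$ in a finite group. Let $1\neq\kappa\in\Gamma$. For all sufficiently deep normal subgroups $N$ of finite index in $P$:
\begin{itemize}
\item[{\rm (i)}] $\bG$ is hyperbolic, $K\cap R=\{1\}$ and $\kappa\notin K$;
\item[{\rm (ii)}] $(\Gamma,P,N)$ is a Cohen--Lyndon triple.
\end{itemize}
\end{thm}

Indeed, by \cite[Theorem~7.11]{bowditch}, the group $\Gamma$ is hyperbolic relative to $P$, and also relative to $\{P,R\}$ if $R$ is infinite. Item (i) and the equality $K\cap P=N$ are then part of the Dehn filling theorem of Osin \cite[Theorem~1.1 and Corollary~1.2]{osin}; see also \cite{gm}. The free product decomposition is a theorem of Sun \cite[Theorem~5.1]{sun}, which builds on \cite{dgo}.

\subsection{The graph of lifts}

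Throughout this subsection $(\Gamma,P,N)$ is a Cohen--Lyndon triple in which $N$ is a free group. Then $K$ is free, and so finite subgroups of $\Gamma$ embed in $\bG$.

\begin{defn}\label{d: graph}
Let $x\in\bG$ have prime order $p$. A \emph{lift} of $x$ is an element $y\in\Gamma$ \emph{of order $p$} with $\bar y=x$. The graph $\TT(x)$ is bipartite, with vertex set $V\sqcup\Lambda$, where $V$ is the set of $K$-conjugacy classes of lifts of $x$ and $\Lambda$ is the set of cosets $\bar g\bP$ fixed by $x$. The edges are the $K$-orbits of pairs $(y,gP)$, where $y$ is a lift of $x$ fixing the coset $gP$. This edge joins the class of $y$ to $\bar g\bP$.
\end{defn}

The group $C_{\bG}(x)$ acts on $\TT(x)$, preserving $V$ and $\Lambda$, and $x$ itself acts trivially. If $\bar g$ fixes the class of $y$, then some element of $Kg$ centralizes $y$. Thus the stabilizer of this class is the image of $C_\Gamma(y)$. The stabilizer of $\bar g\bP\in\Lambda$ is the centralizer of $x$ in $\bar g\bP\bar g^{-1}$.

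\begin{prop}\label{p: tree}
The graph $\TT(x)$ is a (non-empty) tree.
\end{prop}

This is a statement in the spirit of Smith theory. We prove it by comparing Lyndon--Hochschild--Serre spectral sequences, a method applied to Cohen--Lyndon triples by Petrosyan and Sun \cite{ps}; see \cite{np} for related work in equivariant homology. Homology has integer coefficients unless others are shown. For a set $Y$, we write $I(Y)$ for the kernel of the augmentation map $\F_p[Y]\to\F_p$.

\begin{lem}\label{l: homology}
Let $X=\la x\ra$ have prime order $p$ and let $1\to U\to H\to X\to 1$ be an extension with $U$ free. Let $Y$ be the set of $U$-conjugacy classes of elements of order $p$ in $H$ that map to $x$, and let $d\colon H_3(X)\to H_1(X;U^{\ab})$ be the differential in the spectral sequence of the extension.
\begin{itemize}
\item[{\rm (i)}] There is an isomorphism $H_2(X;U^{\ab})\cong I(Y)$, natural for maps of extensions that induce the identity on $X$.
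\item[{\rm (ii)}] If $Y\neq\emptyset$, then $d=0$. If $Y=\emptyset$, then $d$ is an isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
Fix an identification $H_3(X)=\F_p$. The spectral sequence has only two non-zero rows, and $H_4(X)=0$, so there is a natural exact sequence
\[
0\to H_2(X;U^{\ab})\to H_3(H)\to H_3(X)\xrightarrow{\ d\ } H_1(X;U^{\ab})\to H_2(H).
\]
An element of order $p$ that maps to $x$ defines a splitting $X\to H$, and hence an element of $H_3(H)$, which depends only on its conjugacy class. This gives a natural map $\F_p[Y]\to H_3(H)$, whose composite with $H_3(H)\to H_3(X)$ is the augmentation.

By a theorem of Dyer and Scott \cite{ds}, a group with a free normal subgroup of index $p$ is the free product of a free group and a family of groups $X_j\times U_j$, where $|X_j|=p$ and $U_j$ is free. Apply this to $H$. Every subgroup of order $p$ is conjugate to exactly one $X_j$, and the conjugating element can be taken in $U$, because $H=UX_j$. So the indices $j$ correspond to the elements of $Y$. By the K\"unneth formula $H_3(X_j\times U_j)=H_3(X_j)$, and therefore $\F_p[Y]\to H_3(H)$ is an isomorphism. This proves (i), and shows that $d=0$ if $Y\neq\emptyset$. If $Y=\emptyset$, then $H$ is free, so $H_3(H)=H_2(H)=0$ and $d$ is an isomorphism.
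\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: tree}]
Let $X=\la x\ra$ and let $H$ be the preimage of $X$ in $\Gamma$. Let $S$ be the transversal in the definition of a Cohen--Lyndon triple. For $\lambda=\bar s\bP\in\Lambda$, with $s\in S$, put
\[
N_\lambda=sNs^{-1},\qquad H_\lambda=H\cap sPs^{-1}.
\]
Then $H/K\cong H_\lambda/N_\lambda\cong X$. The group $K$ is transitive on the cosets of $P$ that map to $\lambda$, and the stabilizer of $sP$ in $K$ is $N_\lambda$. Hence the set $\EE_\lambda$ of edges at $\lambda$ can be identified with the set of $N_\lambda$-classes of lifts of $x$ in $H_\lambda$.

The module $K^{\ab}$ is the direct sum of the groups $(sNs^{-1})^{\ab}$, for $s\in S$, and $\bG$ permutes the summands as it permutes the cosets $\bar s\bP$. An $X$-orbit of length $p$ contributes an induced module, which has no homology in positive degrees. So the inclusions $H_\lambda\leq H$ induce isomorphisms
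\begin{equation}\label{e: sum}
\bigoplus_{\lambda\in\Lambda}H_n(X;N_\lambda^{\ab})\cong H_n(X;K^{\ab})\qquad(n\geq 1).
\end{equation}

Suppose first that $V=\emptyset$. Then every $\EE_\lambda$ is empty. By Lemma~\ref{l: homology}(ii), for $n=1$ the right side of \eqref{e: sum} has order $p$, and so does each summand on the left. Thus $|\Lambda|=1$ and $\TT(x)$ is a single vertex.

Now suppose that $V\neq\emptyset$, so that the differential $d$ for $H$ is zero. By naturality, it is the differential for $H_\lambda$ followed by the inclusion of a summand in \eqref{e: sum}. So the differential for $H_\lambda$ is zero, and $\EE_\lambda\neq\emptyset$ for all $\lambda\in\Lambda$. Next, \eqref{e: sum} with $n=2$ and Lemma~\ref{l: homology}(i) show that sending each edge to its end in $V$ gives an isomorphism
\[
\partial\colon\bigoplus_{\lambda\in\Lambda}I(\EE_\lambda)\to I(V).
\]
Orient the edges from $\Lambda$ to $V$. The domain of $\partial$ consists of those $1$-chains of $\TT(x)$ over $\F_p$ whose boundary is supported on $V$, and $\partial$ is the boundary map. As $\partial$ is injective, $\TT(x)$ has no cycles. As $\partial$ is surjective, $V$ lies in a single connected component. This component also contains $\Lambda$, because no $\EE_\lambda$ is empty.
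\end{proof}

\section{Admissible groups}\label{s: admissible}

\subsection{Definition and first properties}

All of our groups will be quotients of
\[
\Gamma_0=\la a,b,z \mid a^3=b^3=z^2=(az)^2=(bz)^2=1\ra\cong S_3*_{\la z\ra}S_3,
\]
and we keep the names $a,b,z$ for the images of the generators. Note that $\Gamma_0$ is generated by the three conjugate involutions $z$, $az$ and $bz$.

\begin{defn}
A quotient $\Gamma$ of $\Gamma_0$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\Gamma$ is hyperbolic and $[a,b]\neq 1$ in $\Gamma$;
\item[(A2)] $z\neq1$, every involution is conjugate to $z$, and $z$ is the only involution in $C_\Gamma(z)$;
\item[(A3)] the centralizer of every element of odd prime order is finite, and it either is cyclic of odd order or contains exactly one involution.
\end{enumerate}
\end{defn}

By (A2), distinct involutions of an admissible group do not commute.

\begin{ex}\label{ex: start}
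The group $\Gamma_0$ is virtually free, and so hyperbolic. Its elements of finite order are conjugate into the two factors. In the Bass--Serre tree, $z$ fixes exactly one edge and an element of order $3$ fixes exactly one vertex. Hence $C_{\Gamma_0}(z)=\la z\ra$, an element of order $3$ generates its own centralizer, and $\Gamma_0$ is admissible.
\end{ex}

\begin{lem}\label{l: admissible}
Let $\Gamma$ be admissible and let $P=C_\Gamma(z)$.
\begin{itemize}
\item[{\rm (i)}] $P$ is malnormal, quasiconvex and of infinite index.
\item[{\rm (ii)}] There is an element $w$ of infinite order with $E(w)\cong D_\infty$.
\item[{\rm (iii)}] If $P$ is finite, then $E(w)\cong\Z$ or $D_\infty$ for every $w$ of infinite order.
\end{itemize}
\end{lem}

\begin{proof}
Quasiconvexity is (H1). Suppose that $h\neq 1$ centralizes distinct involutions $z_1$ and $z_2$, and put $u=z_1z_2$. We claim that $h$ has finite order. If $u$ has finite order, then this order is odd, since an involution in $\la u\ra$ would commute with both $z_1$ and $z_2$; so the claim follows from (A3). If $u$ and $h$ both have infinite order, then $h\in E(u)$, and some non-trivial power of $u$ is a power of $h$. This is impossible, as $z_1$ inverts $u$ and centralizes $h$. The claim is proved, and now a power of $h$ of prime order contradicts (A2) or (A3). Thus $P$ is malnormal.

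Since $z$ inverts $a$, which has order $3$, we have $P\neq\Gamma$, and so $P$ has trivial core. If $P$ had finite index, then $\Gamma$ would be a finite Frobenius group with complement $P$. As $|P|$ is even, the Frobenius kernel would be abelian of odd order. As $P$ has only one involution, the kernel would contain $a=(az)z$ and $b=(bz)z$. This contradicts (A1), and (i) follows.

Let $w$ have infinite order and let $E_0$ be the largest finite normal subgroup of $E(w)$, so that $E(w)/E_0\cong\Z$ or $D_\infty$. A non-trivial power of $w$ centralizes $E_0$, so $E_0$ is a $2$-group by (A3). If $E_0\neq\{1\}$, then by (A2) an involution in its centre is its only involution, and so is central in $E(w)$. In that case $P$ is infinite and $E(w)$ has just one involution. This proves (iii). It also shows that $E(w)\cong D_\infty$ whenever $w$ is a product of two involutions, since these lie in $E(w)$.

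It remains to find such a product of infinite order. If there were none, then any two involutions would generate a finite group, and by (H1) the group $\Gamma$ would have finitely many orbits on pairs of involutions. So $P$ would have finitely many double cosets, contrary to (i) and (H3).
\end{proof}

\subsection{Filling a virtually cyclic subgroup}

\begin{lem}\label{l: elementary}
Let $\Gamma$ be admissible, let $P=C_\Gamma(z)$, and let $w$ be an element of infinite order with $E(w)\cong\Z$ or $D_\infty$. There is an admissible quotient $\bG$ of $\Gamma$ in which $w$ has finite order, $P$ embeds, and
\[
C_{\bG}(z)=\begin{cases} P & \text{if } E(w)\cong\Z,\\ \la P,t\mid [z,t]=1\ra & \text{if } E(w)\cong D_\infty.\end{cases}
\]
\end{lem}

\begin{proof}
Write $E=E(w)$ and let $\la u\ra$ be its largest infinite cyclic subgroup. An involution centralizing a non-trivial power of $u$ would lie in $E$, and $E$ has no such involution. So every conjugate of $E$ meets $P$ in a finite group. We apply Theorem~\ref{t: filling} to the subgroup $E$, with $R=P$, $\kappa=[a,b]$ and $N=\la u^m\ra$ for a large odd integer $m$. The filling $\bG$ satisfies (A1), the group $P$ embeds in $\bG$, and $\bE$ is cyclic of order $m$ or dihedral of order $2m$. Proposition~\ref{p: tree} applies to $(\Gamma,E,N)$.

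Let $x\in\bG$ have odd prime order. Since $E$ has no element of this order, $\TT(x)$ has no edges, and so it is a single vertex. Therefore $C_{\bG}(x)$ is either isomorphic to $C_\Gamma(y)$ for a lift $y$, or equal to the centralizer of $x$ in a conjugate of $\bE$, which is cyclic of order $m$. This gives (A3).

Let $x\in\bG$ be an involution. As $\TT(x)$ is non-empty, $x$ has a lift or is conjugate into $\bE$. But every involution of $\bE$ is the image of an involution of $E$. So $x$ has a lift, and is conjugate to $z$.

Now consider the action of $Z=C_{\bG}(z)$ on $\TT(z)$. A lift of $z$ has the form $gzg^{-1}$, and then $\bar g\in Z$. Thus $Z$ is transitive on $V$, with stabilizer $P$. If $E\cong\Z$, then $\Lambda$ is empty, the tree is a single vertex, and $Z=P$.

Suppose that $E\cong D_\infty$. Since $m$ is odd, the involutions of $\bE$ are conjugate in $\bE$, and each generates its own centralizer there. Hence $\Lambda$ is non-empty and $Z$ is transitive on $\Lambda$, with stabilizer $\la z\ra$. If $r$ is an involution of $E$, then the coset $rN$ consists of involutions and is a union of exactly two $N$-classes. So each vertex in $\Lambda$ lies on two edges. Its stabilizer $\la z\ra$ fixes both, and so they belong to different $Z$-orbits.

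The quotient graph of groups therefore has two vertices, with groups $P$ and $\la z\ra$, joined by two edges, each with group $\la z\ra$. By Bass--Serre theory, $Z=\la P,t\mid[z,t]=1\ra$. In both cases every finite subgroup of $Z$ is conjugate in $Z$ to a subgroup of $P$, so $z$ is the only involution of $Z$, and (A2) holds.
\end{proof}

\subsection{Filling the involution centralizer}

\begin{lem}\label{l: peripheral}
Let $\Gamma$ be admissible, with $P=C_\Gamma(z)$ infinite. Let $N$ be a sufficiently deep normal subgroup of $P$, and suppose that $N$ is free and that $P/N$ is a finite group with exactly one involution. Then the filling $\bG$ is admissible, and $C_{\bG}(z)=P/N$.
\end{lem}

\begin{proof}
By Lemma~\ref{l: admissible}(i) we can apply Theorem~\ref{t: filling} with $R=\{1\}$ and $\kappa=[a,b]$. So $\bG$ satisfies (A1), $\bP=P/N$, and Proposition~\ref{p: tree} applies to $(\Gamma,P,N)$.

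Let $x\in\bG$ have prime order. Since $P$ is malnormal, a lift of $x$ fixes at most one coset of $P$, so every vertex in $V$ lies on at most one edge. As $\TT(x)$ is connected, there are just two possibilities:
\begin{enumerate}
\item $|\Lambda|=1$, and $C_{\bG}(x)$ is the centralizer of $x$ in a conjugate of $\bP$ that contains $x$;
\item $\Lambda=\emptyset$, $|V|=1$, and $C_{\bG}(x)$ is the image of $C_\Gamma(y)$ for a lift $y$.
\end{enumerate}
If $x$ is an involution, then in either case $x$ is conjugate to $z$. For $x=z$ the coset $\bP$ is in $\Lambda$, so $C_{\bG}(z)=\bP$. This gives (A2). If $x$ has odd order, then in the first case its centralizer is finite with exactly one involution, and in the second case it is isomorphic to $C_\Gamma(y)$. This gives (A3).
\end{proof}

\section{Proof of Theorem \ref{t: centralizer}}\label{s: proof centralizer}

Let $C$ be as in Theorem~\ref{t: centralizer} and write $L=C/\la z\ra$. We identify the involution of $C$, which is central, with the generator $z$ of $\Gamma_0$.

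\subsection{Deep homomorphisms to $C$}

The hypothesis on $L$ provides the kernels that Lemma~\ref{l: peripheral} requires. We use two free generators so that the image can be made to contain a chosen element.

\begin{lem}\label{l: deep}
Let $D$ be a finite subgroup of $C$ containing $z$, let $e\in C\setminus\la z\ra$, and let
\[
P=\la D,t_1,t_2\mid [z,t_1]=[z,t_2]=1\ra.
\]
For every finite set $\Phi\subseteq P\setminus\{1\}$ there is a homomorphism $\pi\colon P\to C$, equal to the identity on $D$, whose image is finite and contains $e$, and whose kernel is free and disjoint from $\Phi$.
\end{lem}

\begin{proof}
We have $P/\la z\ra=B*\la t_2\ra$, where $B=(D/\la z\ra)*\la t_1\ra$. Regard $B$ as a subgroup of $L*\la t\ra$ by putting $t_1=t$. For a positive integer $M$, extend this inclusion to a homomorphism
\[
\psi_M\colon P/\la z\ra\to L*\la t\ra,\qquad t_2\mapsto t^Met^M.
\]
We claim that a given non-identity element $v$ of $P/\la z\ra$ has $\psi_M(v)\neq 1$ for all large $M$. Write $v=v_0t_2^{\epsilon_1}v_1\cdots t_2^{\epsilon_k}v_k$, where $v_j\in B$, $\epsilon_j=\pm1$, and $v_j\neq1$ whenever $\epsilon_j=-\epsilon_{j+1}$. We may assume that $k\geq1$. Then
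\[
\psi_M(v)=(v_0t^{\epsilon_1M})\,e^{\epsilon_1}\,(t^{\epsilon_1M}v_1t^{\epsilon_2M})\,e^{\epsilon_2}\cdots e^{\epsilon_k}\,(t^{\epsilon_kM}v_k).
\]
For large $M$, the normal form of each bracket has a non-trivial power of $t$ at each end that is next to a letter $e^{\pm1}$. Since $e\neq1$ in $L$, these letters survive in the normal form of $\psi_M(v)$, and the claim follows.

Choose $M$ so that the images of the elements of $\Phi\setminus\{z\}$ in $L*\la t\ra$ are all non-trivial. As $L$ is mixed identity free, there is $c\in C$ such that they remain non-trivial when $c\la z\ra$ is substituted for $t$. Define $\pi$ to be the identity on $D$, with $\pi(t_1)=c$ and $\pi(t_2)=c^Mec^M$. Its kernel is disjoint from $\Phi$. Its image is $\la D,c,e\ra$, which is finite since $C$ is locally finite. Finally, $P$ acts on a tree with vertex stabilizers conjugate to $D$. The kernel acts freely on this tree, and so is free.
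\end{proof}

\subsection{The construction}

List the elements of $\Gamma_0$ as $w_1,w_2,\dots$ and those of $C\setminus\la z\ra$ as $e_1,e_2,\dots$. We define admissible groups $\Gamma_0\twoheadrightarrow\Gamma_1\twoheadrightarrow\cdots$ and finite subgroups $D_0\leq D_1\leq\cdots$ of $C$, with identifications $C_{\Gamma_n}(z)=D_n$, so that for all $n\geq1$:
\begin{enumerate}
\item[(S1)] the map $\Gamma_{n-1}\to\Gamma_n$ restricts to the inclusion $D_{n-1}\leq D_n$;
\item[(S2)] $w_n$ has finite order in $\Gamma_n$, and $e_n\in D_n$.
\end{enumerate}
By Example~\ref{ex: start} we can start with $D_0=\la z\ra$.

Suppose that $\Gamma_{n-1}$ has been defined. If $w_n$ has infinite order in $\Gamma_{n-1}$, apply Lemma~\ref{l: elementary} to $w_n$, as we may by Lemma~\ref{l: admissible}(iii). Then, using Lemma~\ref{l: admissible}(ii), apply Lemma~\ref{l: elementary} once or twice more, so that its dihedral case has been used exactly twice in all. The result is an admissible quotient of $\Gamma_{n-1}$ in which $w_n$ has finite order and the centralizer of $z$ is
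\[
P=\la D_{n-1},t_1,t_2\mid[z,t_1]=[z,t_2]=1\ra.
\]
Let $\Phi$ be the finite subset of $P$ given by Lemma~\ref{l: peripheral}, and let $\pi$ be given by Lemma~\ref{l: deep} with $e=e_n$. The group $D_n=\pi(P)$ is a finite subgroup of $C$, with exactly one involution. Define $\Gamma_n$ to be the filling given by $N=\ker\pi$. By Lemma~\ref{l: peripheral} it is admissible, and $\pi$ identifies $C_{\Gamma_n}(z)$ with $D_n$. So (S1) and (S2) hold.

Let $G$ be the direct limit of the groups $\Gamma_n$. By (S1) and (S2), $G$ is periodic and contains $\bigcup_nD_n=C$. It is generated by the involutions $z$, $az$ and $bz$.

\subsection{Properties of the limit}

Any finite set of relations that holds in $G$ holds in $\Gamma_n$ for all large $n$. So an involution of $G$ comes from an involution of some $\Gamma_n$, and is conjugate to $z$. Likewise an element of $C_G(z)$ comes from some $C_{\Gamma_n}(z)=D_n$. This proves item (i).

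For item (ii) it is enough to consider an element $x$ of prime order, and by (i) we may assume that this order is odd. We fix a preimage of $x$ in $\Gamma_0$, which has the same prime order in $\Gamma_n$ for all large $n$. Suppose that $x$ commutes with an involution $z'$, and let $g\in C_G(x)$. For large $n$, both $g$ and $z'$ come from $C_{\Gamma_n}(x)$, and by (A3) they commute. Thus $C_G(x)\leq C_G(z')$, a conjugate of $C$. Suppose instead that $x$ commutes with no involution of $G$. Every involution of $\Gamma_n$ maps to an involution of $G$, so (A3) shows that $C_{\Gamma_n}(x)$ is cyclic for all large $n$. The group $C_G(x)$ is the ascending union of the images of these groups, and so is locally cyclic.

Finally, assume the hypothesis of item (iii), and let $J$ be a proper normal subgroup of $G$. The involutions of $G$ are conjugate and generate $G$, so $J$ contains none of them. Hence the elements of $J$ have odd order, and $J\cap C=\{1\}$.

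Let $h\in J$. The product of the involutions $z$ and $hzh^{-1}$ lies in $J$ and so has odd order. Therefore $hzh^{-1}=kzk^{-1}$ for some power $k$ of this product. Now $k^{-1}h\in J\cap C$, so $h=k$, and $z$ inverts $h$. It follows that every involution of $G$ inverts every element of $J$, and so $a$ and $b$ centralize $J$. But $\la a,b\ra$ is infinite, as it has index at most $2$ in $G$, while by (ii) the centralizer of a non-identity element is locally finite. We conclude that $J=\{1\}$, and the proof of Theorem~\ref{t: centralizer} is complete. \qed

\section{Proof of Theorem \ref{t: main}}\label{s: proof main}

We apply Theorem~\ref{t: centralizer} to $\SL_2(F)$. The next lemma belongs to the known theory of mixed identities in linear groups (see \cite{tomanov}); we include a direct proof.

\begin{lem}\label{l: psl}
If $F$ is an infinite field, then $\PSL_2(F)$ is mixed identity free.
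\end{lem}

\begin{proof}
Let $W$ be a finite set of non-identity elements of $\PSL_2(F)*\la t\ra$. We can discard those that lie in $\PSL_2(F)$. Represent each of the others as
\[
w=g_0t^{\epsilon_1}g_1\cdots t^{\epsilon_k}g_k,
\]
where $k\geq1$, $g_j\in\SL_2(F)$, $\epsilon_j=\pm1$, and $g_j$ is non-scalar whenever $\epsilon_j=-\epsilon_{j+1}$. Choose $s\in\SL_2(F)$ different from all of the matrices $\pm g_j^{\pm1}$ arising from $W$. We substitute $c=s(1+\mu R)$, where $\mu\in F$ and $R$ is a nilpotent matrix of rank $1$. Since $c^{-1}=(1-\mu R)s^{-1}$, we obtain
\[
w(c)=h_0(1+\epsilon_1\mu R)h_1\cdots(1+\epsilon_k\mu R)h_k
\]
with $h_j\in\SL_2(F)$ independent of $\mu$ and $R$. For $0<j<k$, the matrix $h_j$ is $g_j$ or $s^{-1}g_js$ if $\epsilon_j=-\epsilon_{j+1}$, and is $g_js$ or $s^{-1}g_j$ otherwise. In every case it is non-scalar, and so fixes at most two lines of $F^2$.

As $F$ is infinite, there is a line fixed by none of these matrices, for any $w\in W$. Choose $R$ with this line as its image and kernel. Then $Rh_jR$ is a non-zero multiple of $R$ for $0<j<k$. So the coefficient of $\mu^k$ in $w(c)$ is a non-zero multiple of $h_0Rh_k$, and $w(c)=\pm1$ for only finitely many $\mu$. Any other value of $\mu$, chosen for all $w\in W$ at once, gives the element that we require.
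\end{proof}

Now let $F$ be an infinite locally finite field of odd characteristic and put $C=\SL_2(F)$. This group is countable and locally finite, its only involution is $z=-1$, and its non-trivial normal subgroups are $\la z\ra$ and $C$. By Lemma~\ref{l: psl} and Theorem~\ref{t: centralizer}, it lies in a simple periodic group $G$, generated by three involutions, which satisfies items (ii) and (iii) of Theorem~\ref{t: main}.

The Sylow $2$-subgroups of $\SL_2$ over the prime field of $F$ are generalized quaternion, so $C$ has a subgroup $Q\cong Q_8$. As $z\in Q$, we have $C_G(Q)\leq C_G(z)=C$. The group $Q$ is non-abelian of order prime to the characteristic, so it is absolutely irreducible on $F^2$. By Schur's lemma $C_G(Q)=\la z\ra$, which is item (i). \qed

\begin{rem}\label{r: sylow}
Take $F$ to be the union of the fields of order $3^{3^k}$. These orders are congruent to $3$ modulo $8$, so the $2$-subgroups of $C$ have order at most $8$. A non-trivial $2$-subgroup of $G$ has only one involution, since two would generate a group containing a Klein four-group, and so it is conjugate into $C$. Thus $Q$ is a Sylow $2$-subgroup of $G$, and its normalizer is finite.
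\end{rem}

\section{Other almost regular 2-subgroups}\label{s: other}

Theorem~\ref{t: main} yields counterexamples for many other $2$-groups.

\begin{prop}\label{p: section}
Let $A$ be a finite $2$-group with a section isomorphic to $Q_8$. Then $A$ acts by automorphisms on an infinite, finitely generated, periodic group $H$ with exactly two fixed points. In particular $A$ is an almost regular subgroup of the periodic group $H\rtimes A$, which is not locally finite.
\end{prop}

\begin{proof}
Let $G$ and $Q$ be as in Theorem~\ref{t: main}. Choose $B\leq A$ and a surjection $\rho\colon B\to Q$. Let $H$ be the group of functions $f\colon A\to G$ such that
\[
f(\beta\alpha)=\rho(\beta)f(\alpha)\rho(\beta)^{-1}\qquad\text{for all }\beta\in B,\ \alpha\in A.
\]
Then $H\cong G^{|A:B|}$, and $A$ acts on $H$ by right translation of the argument. The fixed points are the constant functions with value in $C_G(Q)$, and there are two of these. The centralizer of $A$ in $H\rtimes A$ is $C_H(A)\times Z(A)$, which is finite.
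\end{proof}

\end{document}
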